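\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\g}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\Ps}{\mathscr P}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Ks}{\mathscr K}
\newcommand{\Ls}{\mathscr L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Nonlinear boundary Schauder estimates]{Nonlinear boundary Schauder estimates up to the characteristic set}
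\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Jerison showed in 1981 that boundary Schauder estimates for the horizontal Laplacian can fail at characteristic points. The theory since developed in Carnot groups concerns linear equations away from such points. We prove $\Gamma^{1,\alpha}$ estimates up to the boundary for equations of $p$-Laplace type, $1<p<\infty$, built on arbitrary H\"ormander vector fields. They hold at every non-characteristic point of an intrinsic $\Gamma^{1,\alpha}$ boundary, and at characteristic points under an explicit pointwise condition on the horizontal Hessian of a defining function. In Carnot groups of step two we obtain a geometric characterisation: in a bounded $C^2$ domain, $p$-harmonic functions with smooth data have a horizontal gradient continuous up to the boundary, for every $p$, if and only if the domain is horizontally convex at its characteristic points. In particular, global $\Gamma^{1,\alpha}$ regularity holds in the gauge balls and in all bounded convex $C^2$ domains of these groups.
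\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

An estimate for the gradient at the boundary is what turns the local theory of an elliptic equation into a global one. For equations modelled on the Euclidean $p$-Laplacian this estimate is Lieberman's $C^{1,\alpha}$ theorem \cite{L}. We study the same question for quasilinear equations built on vector fields that satisfy the finite rank condition of H\"ormander \cite{H}.

Even for linear equations, the answer depends on the position of the boundary with respect to the vector fields. A boundary point is \emph{characteristic} if all of them are tangent there. Away from such points, smoothness up to the boundary goes back to Kohn and Nirenberg \cite{KN} and Derridj \cite{De}, and Jerison \cite{Je1} proved Schauder estimates in the Folland--Stein classes $\Gamma^{k,\alpha}$ of the Heisenberg group $\Hn$. In \cite{Je2} he analysed a class of isolated characteristic points. He found real-analytic domains in which a harmonic function with zero boundary values near such a point is only H\"older continuous. Characteristic points cannot be avoided in a global theory, since every $C^1$ sphere in $\Hn$ contains one.

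The non-characteristic theory was carried over to Carnot groups by Banerjee, Garofalo and Munive, for $k=1$ in \cite{BGM1} and for all $k\ge2$ in \cite{BGM2}; see also \cite{BCC}, and \cite{St} for general maximally subelliptic forms. At characteristic points, gradient bounds for horizontal Laplacians under outer ball or convexity assumptions were proved in \cite{LU,CGN,GV}, and growth estimates for non-divergence operators in $\Hn$ in \cite{AT}.

Much less is known for $p\ne2$. Interior H\"older continuity of the horizontal gradient is due to Zhong \cite{Z} and Mukherjee and Zhong \cite{MZ} in $\Hn$, and to Citti and Mukherjee \cite{CM} in step two; see also \cite{DM}. At the boundary one has Danielli's estimates for the modulus of continuity of the solution \cite{D}, and the Lipschitz bounds of Hilbert--Haar type in \cite{Z}. We know of no result on the continuity of the horizontal gradient up to the boundary, even along a vertical plane of $\mathbb H^1$. Odd reflection is not available there, because the automorphism that reverses the normal direction and preserves the tangential horizontal one also reverses the centre.

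In this work we prove such a result, and we include characteristic points. We first fix some notation; more details are in Section \ref{S:prel}. Let $X_1,\dots,X_m$ be $C^\infty$ vector fields satisfying H\"ormander's condition in a bounded connected open set $U\subset\R^n$. We write $Xu=(X_1u,\dots,X_mu)$, and $d$ for the control distance. Given $\rho\in C(U)$, we put
\[
\Om=\{x\in U\mid\rho(x)>0\},\qquad \Ss=\pa\Om\cap U,
\]
and we consider the problem
\begin{equation}\label{dp}
\sum_{i=1}^mX_i^\star A_i(x,Xu)=f\ \ \text{in }\Om,\qquad u=\phi\ \ \text{on }\Ss .
\end{equation}
The map $A:U\times\R^m\to\R^m$ is continuous, of class $C^1$ in $\xi\neq0$, and $A(x,0)=0$. For some $1<p<\infty$, $0\le\mu\le1$, $0<\lambda\le1$ and $C_A\ge0$ it satisfies
\begin{gather}
\la D_\xi A(x,\xi)\eta,\eta\ra\ge\lambda(\mu+|\xi|)^{p-2}|\eta|^2,\qquad |D_\xi A(x,\xi)|\le\lambda^{-1}(\mu+|\xi|)^{p-2},\label{A1}\\
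|D_\xi A(x,\xi)-D_\xi A(y,\xi)|\le C_A\,d(x,y)^\alpha(\mu+|\xi|)^{p-2}.\label{A2}
\end{gather}
Matrices carry the Hilbert--Schmidt norm. When $A=|\xi|^{p-2}\xi$ and $f=0$, solutions are called \emph{$p$-harmonic}.

\begin{definition}\label{D:adm}
A point $x_*\in\Ss$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(N)] $\rho\in\Gamma^{1,\alpha}$ near $x_*$, and $X\rho(x_*)\ne0$.
\item[(C)] $\rho\in\Gamma^2$ near $x_*$, $X\rho(x_*)=0$, the matrix $H=[X_iX_j\rho(x_*)]$ is not zero, and
\begin{equation}\label{sign}
\sum_{i,j=1}^m\frac{\pa A_i}{\pa\xi_j}(x_*,\xi)\,X_iX_j\rho(x_*)\le0\qquad\text{for every }\xi\ne0 .
\end{equation}
\end{itemize}
\end{definition}

For the $p$-Laplacian, \eqref{sign} says that $\tr H+(p-2)\la H\eta,\eta\ra\le0$ for all unit vectors $\eta$. Since $H_{ij}-H_{ji}=[X_i,X_j]\rho(x_*)$, the requirement $H\ne0$ is automatic for $C^2$ domains in step two. Our first main result is the following.

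\begin{theorem}\label{main}
There is $\alpha_0=\alpha_0(m,p,\lambda)\in(0,1)$ with the following property. Let $0<\alpha<\alpha_0$, assume \eqref{A1} and \eqref{A2}, and let $x_*$ be an admissible point of $\Ss$, or a point of $\Om$. Then $x_*$ has a neighbourhood $V$ such that every weak solution of \eqref{dp} with
\begin{equation}\label{bound}
\|u\|_{L^\infty(\Om)}+\|f\|_{L^\infty(\Om)}+\|\phi\|_{\Gamma^{1,\alpha}(U)}\le L
\end{equation}
belongs to $\Gamma^{1,\alpha}(\overline{\Om\cap V})$, and
\[
\|u\|_{\Gamma^{1,\alpha}(\overline{\Om\cap V})}\le C(X,A,\rho,x_*,\alpha,L).
\]
In case {\rm(C)} one has in addition $Xu(x_*)=X\phi(x_*)$. In particular, if $\overline\Om\subset U$ and all boundary points are admissible, then $u\in\Gamma^{1,\alpha}(\overline\Om)$.
\end{theorem}

The exponent $\alpha_0$ comes from the Euclidean theory in $\R^m$, and depends neither on $n$ nor on the step. In case (N) the boundary is only assumed regular in the intrinsic sense. In case (C) nothing is assumed about the size or the structure of the characteristic set, and equality is allowed in \eqref{sign}. This matters, because equality holds at the poles of the gauge ball in $\Hn$.

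Our second main result shows that, in step two, Theorem \ref{main} identifies exactly the domains in which the whole class of variational equations is regular up to the boundary.

\begin{theorem}\label{main2}
Let $\G$ be a Carnot group of step two, and let $X_1,\dots,X_m$ be a basis of its horizontal layer. Let $\Om=\{\rho>0\}$ be bounded and connected, where $\rho\in C^2(\G)$ and $\nabla\rho\ne0$ on $\{\rho=0\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Om$ is horizontally convex at its characteristic points: at each of them
\[
\sum_{i,j=1}^mX_iX_j\rho\ \eta_i\eta_j\le0\qquad\text{for all }\eta\in\R^m.
\]
\item[(ii)] Whenever $1<p<\infty$, $0<\alpha<\alpha_0$, $A$ satisfies \eqref{A1} and \eqref{A2} with $D_\xi A$ symmetric, $f\in L^\infty$ and $\phi\in\Gamma^{1,\alpha}$, the solution of \eqref{dp} belongs to $\Gamma^{1,\alpha}(\overline\Om)$.
\item[(iii)] For every $1<p<\infty$ and $\phi\in C^\infty(\G)$, the $p$-harmonic function $u$ with boundary values $\phi$ has $Xu\in C(\overline\Om)$.
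\item[(iv)] For some $1<p<\infty$, the conclusion of {\rm(iii)} holds for every $\phi\in C^\infty(\G)$ and every choice of the basis of the horizontal layer.
\end{itemize}
\end{theorem}

Condition (i) thus plays a role like that of mean convexity in the theorem of Jenkins and Serrin \cite{JS}, but it is imposed only on the characteristic set. We also record the following consequences. The last one combines Theorem \ref{main} with the linear theory of \cite{BGM2}.

\begin{corollary}\label{cor}
Let $0<\alpha<\alpha_0$, and assume \eqref{A1}, \eqref{A2} and \eqref{bound}.
\begin{itemize}
\item[(a)] In a Carnot group of step two, if $D_\xi A$ is symmetric and $\Om$ is a gauge ball, or any bounded $C^2$ domain which is convex in logarithmic coordinates, then $u\in\Gamma^{1,\alpha}(\overline\Om)$.
\item[(b)] For any H\"ormander system, $u\in\Gamma^{1,\alpha}(\overline\Om)$ if $\Om$ is a sufficiently small Euclidean ball about a given point.
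\item[(c)] In any Carnot group, let $u$ be $p$-harmonic, and let $\Ss$ and $\phi$ be $C^\infty$ near a non-characteristic point $x_*$. If $Xu(x_*)\neq0$, then for every $k$ the function $u$ is $\Gamma^{k,\alpha}$ up to the boundary near $x_*$.
\end{itemize}
\end{corollary}

\begin{remark}
For linear equations every $\alpha<1$ is allowed in Theorem \ref{main}. For the horizontal Laplacian in step two, \eqref{sign} is also necessary for this conclusion; see Remarks \ref{R:lin} and \ref{R:sharp}. For one fixed equation and one fixed $\alpha$ we do not claim that \eqref{sign} is necessary. Characteristic points with $H=0$, which occur on smooth boundaries only in step at least three, are not treated.
\end{remark}

We argue by compactness, in the tradition of Caffarelli \cite{Ca} and of \cite{BGM1,BGM2}, and in the form of a blow-up as in Simon \cite{Si}. In \cite{BGM1,BGM2} the limiting problem is linear, and its regularity is supplied by \cite{KN}. Here no regularity theory for the limiting problem is available, and we replace it with two Liouville theorems.

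The first concerns vertical half-spaces. These are invariant under the last layer of the group, so we may compare a solution $v$ with its translate $v^z$ by an element $z$ of that layer. The growth condition forces the set $\{v^z-v>\ve\}$ to be thin in the direction of $z$. An energy estimate then shows that, if $v^z\neq v$, sets of this kind grow faster than any power of the radius, which is impossible in a nilpotent group. Removing one layer at a time, we arrive in $\R^m$, where Lieberman's theorem applies. Iterated estimates for differences in central directions have been used in the interior theory \cite{Cap,Do}, and the repeated use of Caccioppoli inequalities for the vertical derivative is central to \cite{Z}. Our argument does not differentiate the equation, and this is why it tolerates a boundary. It also uses no interior subelliptic gradient estimate: interior and boundary balls are handled together.

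The second Liouville theorem concerns the domains $\{P>0\}$, with $P$ of weighted degree two, which appear near the characteristic set. It rests on a barrier built from $P$ and the length of its horizontal gradient. It gives the bound $|u-\phi|\le C(|X\rho|+\sqrt\rho)^{1+\alpha}$, which is exactly what makes the non-characteristic estimates uniform as the characteristic set is approached. For Theorem \ref{main2} we stretch a direction in which convexity fails. The tangent cone then degenerates to a slit domain for a Grushin operator, where there is an explicit solution of degree $1/2$.

Sections \ref{S:prel} and \ref{S:back} contain notation, the known results that we use, and some elementary lemmas. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{S:main}, and Theorem \ref{main2} in Section \ref{S:conv}.

\section{Preliminaries on H\"ormander vector fields and Carnot groups}\label{S:prel}

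A curve is \emph{horizontal} if $\dot\gamma=\sum h_iX_i(\gamma)$, and its length is then $\int|h|$. The distance $d(x,y)$ is the infimum of the lengths of the horizontal curves from $x$ to $y$, and $B(x,s)$ is the corresponding open ball. Locally, Lebesgue measure is doubling \cite{NSW} and the $L^1$ Poincar\'e inequality holds on balls \cite{Je3}.

We write $[v]_{\alpha;E}$ for the $\alpha$-H\"older seminorm of $v$ on $E$ with respect to $d$, and $\Gamma^{0,\alpha}(E)$ for the bounded functions with finite seminorm. For open $E$, the class $\Gamma^k(E)$ consists of the continuous functions whose distributional derivatives $X_{i_1}\cdots X_{i_j}v$, $j\le k$, are continuous. We say that $v\in\Gamma^{1,\alpha}(E)$ if $v,Xv\in\Gamma^{0,\alpha}(E)$. Since $v$ and $Xv$ then extend to the closure, we also write $\Gamma^{1,\alpha}(\overline E)$. The classes $\Gamma^{k,\alpha}$ are defined similarly. By mollification, functions in $\Gamma^1$ obey the chain rule along horizontal curves. Hence
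\begin{equation}\label{mv}
|v(y)-v(x)|\le d(x,y)\sup_{B(x,s)}|Xv|\qquad\text{for }y\in B(x,s).
\end{equation}

We let $\Ls^{1,p}(E)=\{v\in L^p(E)\mid Xv\in L^p(E)\}$, and $\Ls^{1,p}_0(E)$ is the closure of $C_0^\infty(E)$ in this space. A \emph{weak solution} of \eqref{dp} is a function $u\in\Ls^{1,p}(\Om)$ such that
\[
\int_\Om\la A(x,Xu),X\zeta\ra\,dx=\int_\Om f\zeta\,dx\qquad\text{for all }\zeta\in C_0^\infty(\Om),
\]
and $\zeta(u-\phi)\in\Ls^{1,p}_0(\Om)$ for all $\zeta\in C^\infty_0(U)$.

A \emph{Carnot group} of step $r$ is a simply connected Lie group $\G$ with Lie algebra $\g=\g_1\oplus\dots\oplus\g_r$, where $[\g_1,\g_j]=\g_{j+1}$ for $j<r$ and $[\g_1,\g_r]=\{0\}$. We refer to \cite{FS} for the facts that follow. We use logarithmic coordinates, and denote by $e$ the identity, by $\delta_s$ the dilations, and by $Q$ the homogeneous dimension. The gauge is $|g|=(\sum_j\|g_j\|^{2r!/j})^{1/2r!}$. When $\G$ arises as a limit, we write $Y_1,\dots,Y_m$ for the left-invariant fields of a basis of $\g_1$, and $d_\G$, or simply $d$, for their control distance.

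The projection $\pi:\G\to\R^m$ on the first layer maps $B(g,s)$ onto the Euclidean ball of centre $\pi(g)$ and radius $s$. An \emph{affine function} on $\G$ is one of the form $\ell=c+\la\xi,\pi\ra$, and we write $\nabla\ell=\xi$. A \emph{vertical half-space} is a set $\{\ell>0\}$ with $\nabla\ell\ne0$. If $r\ge2$ and $Z\in\g_r$, then $\exp Z$ is central, translation by it preserves all affine functions, and
\begin{equation}\label{centre}
d(g,g\exp tZ)=t^{1/r}d(e,\exp Z),\qquad t>0.
\end{equation}

We need the lifting and approximation theorem of Rothschild and Stein \cite{RS}. For the triangular form \eqref{lift} see \cite{HM} or \cite{BB}, and for the statements on distances see \cite{NSW,Be,Jn}.

\begin{theorem}\label{T:RS}
Suppose that the commutators of length at most $r$ span $\R^n$ at $x_*$, and let $\G$ be the free Carnot group of step $r$ with $m$ generators. Near $(x_*,0)\in\R^n\times\R^{\dim\G-n}$ there are smooth H\"ormander vector fields
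\begin{equation}\label{lift}
\tilde X_i=X_i+\sum_jb_{ij}(x,t_1,\dots,t_{j-1})\,\pa_{t_j}
\end{equation}
which are free up to step $r$. Let $\tilde d$ be their distance. For $\tilde x$ near $(x_*,0)$, let $\Phi_{\tilde x}$ be the exponential chart centred at $\tilde x$, defined on a fixed neighbourhood of $e\in\G$, and put $\Phi_{\tilde x,s}=\Phi_{\tilde x}\circ\delta_s$. Then $\tilde d(\tilde x,\Phi_{\tilde x}(g))$ is comparable to $|g|$. Moreover, as $s\to0$, uniformly in $\tilde x$:
\begin{itemize}
\item[(a)] $s\,\Phi_{\tilde x,s}^*\tilde X_i\to Y_i$ in $C^\infty_{loc}(\G)$;
\item[(b)] the Jacobian of $\Phi_{\tilde x,s}$, divided by its value at $e$, tends to $1$ locally uniformly;
\item[(c)] $s^{-1}\tilde d(\Phi_{\tilde x,s}(g),\Phi_{\tilde x,s}(g'))\to d_\G(g,g')$ locally uniformly.
\end{itemize}
\end{theorem}

If $v$ does not depend on $t$, then $\tilde Xv=Xv$. Small lifted balls project onto balls of the same radius, so local H\"older estimates for such functions are the same for $d$ and $\tilde d$. Finally, \eqref{lift} gives $\int\tilde X_i\zeta\,dt=X_i\int\zeta\,dt$ for test functions $\zeta$. Hence a solution of the equation in \eqref{dp} also solves the lifted equation.

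\section{Further background material}\label{S:back}

\subsection{H\"older continuity}
The next statement follows from the Harnack inequality of \cite{CDG} and the boundary estimate of \cite{D}. We will use no bound on the H\"older norm, only its finiteness.

\begin{proposition}\label{P:hol}
Let $x_*\in\Om\cup\Ss$. Suppose that, for some $c>0$, one has $|B(x,s)\setminus\Om|\ge c|B(x,s)|$ for all $x\in\Ss$ near $x_*$ and all small $s$. Then there are $\gamma\in(0,1)$ and a neighbourhood $U'$ of $x_*$ with the following property. If $u$ is a weak solution of \eqref{dp} with $f\in L^\infty$ and $\phi\in\Gamma^{1,\alpha}$, then $u-\phi$, extended by zero outside $\Om$, belongs to $\Gamma^{0,\gamma}(U')$.
\end{proposition}

The density hypothesis follows from the doubling property and the next lemma.

\begin{lemma}\label{L:ext}
Let $x_*\in\Ss$. Assume either {\rm(N)}, or that $\rho\in\Gamma^2$, $X\rho(x_*)=0$, and $H=[X_iX_j\rho(x_*)]$ is not a symmetric nonnegative matrix. Then there are $c,s_0>0$ such that, if $x\in B(x_*,s_0)$, $0<s<s_0$ and $\rho(x)\le cs^2$, the set $B(x,2s)\setminus\Om$ contains a ball of radius $cs$. In particular, this holds at every admissible point.
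\end{lemma}

\begin{proof}
In case (N), follow the field $-\sum X_i\rho(x_*)X_i$ from $x$ for a length $s$, and use \eqref{mv}.

In the other case, let $h:[0,1]\to\R^m$ be piecewise constant with $|h|\le1$. Let $y$ be the end point of the curve which starts at $x$ and solves $\dot\gamma=s\sum h_iX_i$. Two integrations give
\[
\rho(y)=\rho(x)+s\Big\la X\rho(x),\int_0^1h\Big\ra+s^2\big(\mathsf q(h)+o(1)\big),\qquad \mathsf q(h)=\sum_{i,j}H_{ij}\iint_{t'<t}h_i(t')h_j(t)\,dt'dt,
\]
where $o(1)\to0$ as $s_0\to0$. There is $h$ with $\mathsf q(h)<0$. Indeed, if $H_{ij}<H_{ji}$, let $h$ take the values $e_i,e_j,-e_i,-e_j$ on four equal intervals; then $\mathsf q(h)=(H_{ij}-H_{ji})/16$. If $H$ is symmetric, let $h$ be an eigenvector for a negative eigenvalue.

Since $\mathsf q(-h)=\mathsf q(h)$, we can make the linear term nonpositive, and obtain $\rho(y)\le\rho(x)-c_1s^2$. The choice $h=-X\rho(x)/|X\rho(x)|$ gives instead $\rho(y)\le\rho(x)-s|X\rho(x)|+Cs^2$. The better of the two choices satisfies
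\[
\rho(y)\le\rho(x)-c_2\,s\,(s+|X\rho(x)|).
\]
As $|X\rho|\le|X\rho(x)|+Cs$ in $B(x,2s)$, we have $\rho<0$ in $B(y,cs)$ for small $c$. Finally, by \eqref{A1} a nonzero symmetric nonnegative $H$ violates \eqref{sign}, so the lemma applies in case (C).
\end{proof}

\subsection{Model fields}
Integrating \eqref{A1} along segments, one finds $\lambda_1=\lambda_1(p,\lambda)>0$ such that each $A(x,\cdot)$ is a normalised model field in the following sense, with $q=p$ and $\nu=\mu$.

\begin{definition}
A continuous map $\A:\R^m\to\R^m$ is a \emph{model field} of exponent $q\in\{2,p\}$ if, for all $\eta\ne\eta'$,
\begin{equation}\label{model}
\la\A(\eta)-\A(\eta'),\eta-\eta'\ra\ge\lambda_1\mathsf w\,|\eta-\eta'|^2,\qquad|\A(\eta)-\A(\eta')|\le\lambda_1^{-1}\mathsf w\,|\eta-\eta'|,
\end{equation}
where $\mathsf w=c(\nu+|\eta-\eta_0|+|\eta'-\eta_0|)^{q-2}$ for some $c>0$, $\nu\ge0$ and $\eta_0\in\R^m$. It is \emph{normalised} if $c=1$ and $\eta_0=0$. A function $v\in C(\D)\cap\Ls^{1,q}_{loc}(\D)$ is \emph{$\A$-harmonic} in an open set $\D\subset\G$ if $\sum Y_i\A_i(Yv)=0$ weakly.
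\end{definition}

One can always normalise $\A$ by multiplying it by a constant and adding an affine function to $v$. Subtracting affine functions with large slope leads to the following family. Its growth is that of the shifted $N$-functions of \cite{DE}.

\begin{lemma}\label{L:shift}
Let $\A$ be a normalised model field, $\xi\in\R^m$ and $\sigma>0$. Put
\[
\Lambda=\nu+|\xi|+\sigma,\qquad\kappa=\frac\sigma\Lambda,\qquad\A^{\xi,\sigma}(\eta)=\frac{\A(\xi+\sigma\eta)-\A(\xi)}{\sigma\Lambda^{q-2}},\qquad h_\kappa(t)=(1+\kappa t)^{q-2}t .
\]
Then, with $C=C(q,\lambda_1)$,
\begin{equation}\label{growth}
|\A^{\xi,\sigma}(\eta)|\le C(1+h_\kappa(|\eta|)),\qquad\la\A^{\xi,\sigma}(\eta),\eta\ra\ge C^{-1}h_\kappa(|\eta|)|\eta|-C .
\end{equation}
Every sequence of such maps with $q=p$ has a subsequence along which $\kappa$ converges and the maps converge locally uniformly to a model field. Its exponent is $p$ if $\lim\kappa>0$, and $2$ if $\lim\kappa=0$.
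\end{lemma}

\begin{proof}
The map $\A^{\xi,\sigma}$ vanishes at $0$, and satisfies \eqref{model} with the weight
\[
\big(\Lambda^{-1}(\nu+|\xi+\sigma\eta|+|\xi+\sigma\eta'|)\big)^{q-2}.
\]
For $\eta'=0$ the base of this power lies between $\max\{1-\kappa,\kappa|\eta|\}$ and $2+\kappa|\eta|$. It is thus comparable to $1+\kappa|\eta|$ if $|\eta|\ge1$, and it is at least $|\eta|/2$ if $|\eta|\le1$. This gives \eqref{growth}.

Along a subsequence, $(\nu/\Lambda,\xi/\Lambda,\kappa)\to(\nu',\xi',\kappa')$ with $\nu'+|\xi'|+\kappa'=1$. If $\kappa'=0$, the weights tend locally uniformly to a positive constant. If $\kappa'>0$, they tend to a weight as in \eqref{model}, with $\eta_0=-\xi'/\kappa'$. In both cases the maps are locally uniformly H\"older continuous with exponent $\min\{1,p-1\}$, and the Ascoli--Arzel\`a theorem applies.
\end{proof}

We put $q_0=\min\{q,2\}$ and $q_1=\max\{q,2\}$. Uniformly in $\kappa\in[0,1]$, the function $h_\kappa$ is increasing and doubling, and
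\begin{equation}\label{hk}
h_\kappa(t)\le(1+t)^{q_1-1},\qquad t^{q_0}+h_\kappa(t)\le C(1+h_\kappa(t)t).
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{L:cacc}
Let $Z=(Z_1,\dots,Z_m)$ be smooth vector fields in an open set $O$, and let $0<\kappa\le1$. Suppose that $|v|\le C_0$, that $T=|Zv|\in L^q_{loc}(O)$, and that
\[
|F|\le C_0(1+h_\kappa(T)),\qquad\la F,Zv\ra\ge C_0^{-1}h_\kappa(T)T-C_0 .
\]
Suppose also that $\int\la F,Z\zeta\ra J=\int f\zeta J$ for all $\zeta\in C_0^\infty(O)$, where $|f|\le C_0$ and $\frac12\le J\le2$. Then, for every $\zeta\in C_0^\infty(O)$ with $0\le\zeta\le1$ and $|Z\zeta|\le C_0$,
\[
\int_{\{\zeta=1\}}h_\kappa(T)T\le C(q,C_0)\,|\operatorname{supp}\zeta| .
\]
\end{lemma}

\begin{proof}
Testing with $\zeta^{q_1}v$ gives
\[
\int\zeta^{q_1}h_\kappa(T)T\le C_1|\operatorname{supp}\zeta|+C_1\int\zeta^{q_1-1}h_\kappa(T).
\]
The part of the last integral where $\zeta T\ge2C_1$ is absorbed on the left. Elsewhere the integrand is at most $(1+2C_1)^{q_1-1}$, by \eqref{hk}.
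\end{proof}

\subsection{The Euclidean theory}
The only gradient estimate used in the proof of Theorem \ref{main} is the following. It is due to DiBenedetto \cite{DB} and Tolksdorf \cite{T} in the interior, and to Lieberman \cite{L} at the boundary. In this subsection $B_R$ is the Euclidean ball of $\R^m$ centred at $0$, and $\D$ is $\R^m$ or $\{x_m>0\}$.

\begin{theorem}\label{T:L}
Let $\A\in C^1(\R^m,\R^m)$ satisfy \eqref{A1} with exponent $q>1$, constant $\lambda_2$ and some $\mu\in[0,1]$. Let $v\in W^{1,q}(\D\cap B_2)$, $|v|\le1$, solve $\operatorname{div}\A(\nabla v)=0$, and let $v$ be affine on $\pa\D\cap B_2$. Then $[\nabla v]_{\alpha_1;\D\cap B_1}\le C$, where $\alpha_1\in(0,1)$ and $C$ depend only on $m,q,\lambda_2$.
\end{theorem}

A normalised model field belongs to $W^{1,1}_{loc}$. Its mollification at scale $\iota$ satisfies \eqref{A1} with exponent $q$, with $\mu=\nu+\iota$, and with a constant $\lambda_2(m,q,\lambda_1)$. \emph{We define $\alpha_0$ as the minimum of $1/(p-1)$ and of the corresponding numbers $\alpha_1$ for $q=2$ and $q=p$.}

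\begin{corollary}\label{C:eucl}
Let $\A$ be a model field and $0<\alpha<\alpha_0$. Let $v\in C(\overline\D)$ be $\A$-harmonic in $\D\subset\R^m$ and affine on $\pa\D$. If $|v(x)|\le C(1+|x|)^{1+\alpha}$, then $v$ is affine.
\end{corollary}

\begin{proof}
Normalise $\A$. If $\D$ is a half-space and $\ell$ is the boundary datum, test with $\zeta^q(\pm(v-\ell)-\ve)_+$ and let $\ve\to0$. This shows that $v\in W^{1,q}(\D\cap B_R)$ for every $R$.

For a suitable $C_0$ and all large $R$, the function $v_R(x)=v(Rx)/(C_0R^{1+\alpha})$ is bounded by $1$ in $\D\cap B_2$. It solves the equation of a normalised model field with $\nu\le1/2$. Mollify this field, and solve the Dirichlet problem in $\D\cap B_2$ with datum $v_R$. The solutions are bounded by $1$ and, by monotonicity, converge to $v_R$ in $W^{1,q}$. So Theorem \ref{T:L} gives $[\nabla v_R]_{\alpha_0;\D\cap B_1}\le C$. Hence $[\nabla v]_{\alpha_0;\D\cap B_R}\le CR^{\alpha-\alpha_0}$, and we let $R\to\infty$.
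\end{proof}

\subsection{Approximation by affine functions}\label{SS:exc}
Let $S$ be a subset of a metric space. Let $\Ps$ be a finite-dimensional space of functions that contains the constants, with a linear map $\nabla:\Ps\to\R^m$. Assume that, for all the balls centred in $S$ that occur below,
\begin{equation}\label{thick}
C_0^{-1}s|\nabla\ell|\le\osc_{S\cap B(x,s)}\ell\le C_0s|\nabla\ell|,\qquad\ell\in\Ps .
\end{equation}
The \emph{excess} of a function $w$ on $S$ is
\[
E(x,s)=\min_{\ell\in\Ps}\ \sup_{S\cap B(x,s)}|w-\ell| ,
\]
and $\ell_{x,s}$ denotes a minimiser. If $B(y,s')\subset B(x,s)$ and $s\le4s'$, then \eqref{thick} gives
\begin{equation}\label{dyadic}
s|\nabla\ell_{x,s}-\nabla\ell_{y,s'}|+\sup_{S\cap B(x,s)}|\ell_{x,s}-\ell_{y,s'}|\le CE(x,s).
\end{equation}
Given $\alpha,\gamma\in(0,1)$, we put
\[
\omega(s)=\max\{s^\gamma,s^{1+\alpha}\},\qquad\omega_\ve(s)=\ve^{1+\alpha}\omega(s/\ve).
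\]
Then $\omega_\ve(s)\ge s^{1+\alpha}$, with equality for $s\ge\ve$, and
\begin{equation}\label{subm}
\omega_\ve(ts)\le\omega(t)\,\omega_\ve(s).
\end{equation}

\begin{lemma}\label{L:exc}
Let $x\in S$ and $R\ge1$. Suppose that $E(y,s)\le\omega(s)$ for all $y\in S\cap B(x,R)$ and $s\le2R$. Then, for the same points $y$,
\[
|w(y)-\ell_{x,1}(y)|+[w-\ell_{x,1}]_{\gamma;S\cap B(x,R)}\le CR^{1+\alpha},\qquad|\nabla\ell_{y,1}-\nabla\ell_{x,1}|\le CR^\alpha .
\]
\end{lemma}

\begin{proof}
Sum \eqref{dyadic} over dyadic radii, and compare with $\ell_{x,2R}$. This gives the bound for $|w-\ell_{x,1}|$, and also $|\nabla\ell_{y,s}-\nabla\ell_{x,1}|\le C(R^\alpha+s^{\gamma-1})$ for $s\le1$. Therefore the oscillation of $w-\ell_{x,1}$ on $S\cap B(y,s)$ is at most $2s^\gamma+Cs(R^\alpha+s^{\gamma-1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:main}

We begin with the two Liouville theorems. Both hold in an arbitrary Carnot group $\G$. In the first, the excess is taken on $S=\overline\D$ with respect to the affine functions. Condition \eqref{thick} holds, because $\pi(\overline\D\cap B(g,s))$ contains a half-ball of radius $s$.

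\begin{theorem}\label{T:L1}
Let $0<\alpha<\alpha_0$ and $0<\gamma<1$. Let $\A$ be a model field, and let $\D$ be $\G$ or a vertical half-space. Suppose that $v\in C(\overline\D)$ is $\A$-harmonic in $\D$, agrees with an affine function on $\pa\D$, and satisfies
\begin{equation}\label{hyp}
E(g,s)\le C\omega(s)\qquad\text{for all }g\in\overline\D,\ s>0 .
\end{equation}
Then $v$ is affine.
\end{theorem}

\begin{proof}
We normalise $\A$ and use induction on the step $r$. The case $r=1$ follows from Lemma \ref{L:exc} and Corollary \ref{C:eucl}.

Let $r\ge2$. It suffices to show that $v$ is invariant under $\exp\g_r$. Indeed, $v$ then descends to $\G/\exp\g_r$, which has step $r-1$. The quotient map sends balls onto balls of the same radius. The fields $Y_i$ differ from the generators of the quotient only by derivatives in the variables of $\g_r$, with coefficients independent of those variables. So all the hypotheses are inherited.

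Fix $Z\in\g_r\setminus\{0\}$, and put
\[
z=\exp Z,\qquad v^z(g)=v(zg)=v(gz),\qquad w=v^z-v .
\]
The function $v^z$ is $\A$-harmonic in $\D$. Since $Z$ can be replaced by $-Z$, it is enough to prove that $w\le0$.

By Lemma \ref{L:exc} we can attach to each $g\in\overline\D$ an affine function $\ell_g$, of slope $\xi_g$, so that for every $R\geq1$
\begin{equation}\label{lg}
\sup_{\overline\D\cap B(g,R)}|v-\ell_g|+[v-\ell_g]_{\gamma;\overline\D\cap B(g,R)}\le C_R,\qquad|\xi_g-\xi_{g'}|\le C(1+d(g,g'))^\alpha .
\end{equation}
We take $\ell_g=\ell_{\hat g,1}$, where $\hat g$ is a nearest point to $g$ in a fixed maximal $1$-separated subset of $\overline\D$. In this way $g\mapsto\xi_g$ can be taken measurable. The weight
\[
\varpi(g)=(1+\nu+|\xi_g|)^{q-2}
\]
has comparable values at points a bounded distance apart, and $\varpi(g)\le C(1+|g|)^{|q-2|}$.

Affine functions are invariant under $z$. Hence \eqref{lg} shows that $w$ is bounded and uniformly continuous on $\overline\D$, and we have $w=0$ on $\pa\D$. For the same reason, \eqref{centre} and \eqref{hyp} give, uniformly in $g$,
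\begin{equation}\label{thin}
\Big|\sum_{j=0}^{N-1}w(gz^j)\Big|=|v(gz^N)-v(g)|\le CN^{(1+\alpha)/r}=o(N)\qquad\text{as }N\to\infty.
\end{equation}
Both $v-\ell_g$ and $v^z-\ell_g$ solve the equation of $\A^{\xi_g,1}$. Put $\Theta_g=|Yv-\xi_g|+|Yv^z-\xi_g|$. If $B(g',2s)\subset\D\cap B(g,R)$, then Lemmas \ref{L:shift} and \ref{L:cacc}, with \eqref{hk} and \eqref{lg}, yield
\begin{equation}\label{local}
\int_{B(g',s)}\Theta_g^{q_0}+\frac1{\varpi(g)}\int_{B(g',s)}|\A(Yv^z)-\A(Yv)|\le C(R,s).
\end{equation}

For $\ve>0$ and $R\ge1$ we define
\[
\Sigma(\ve,R)=\{g\in\D\cap B(e,R)\mid w(g)>\ve\},\qquad I(\ve,R)=\int_{\Sigma(\ve,R)}\varpi .
\]
We claim that for every $\ve>0$ there is $C_\ve$ such that
\begin{equation}\label{claim}
I(4\ve,R)\le\frac{C_\ve}R\,I(\ve,4R)\qquad\text{for all }R\ge C_\ve .
\end{equation}
Once this is known, $j$ iterations give $I(\ve,R)\le C_{\ve,j}R^{Q+|q-2|-j}$ for large $R$. We take $j>Q+|q-2|$ and let $R\to\infty$. Since $I$ is nondecreasing in $R$, the open set $\{w>\ve\}$ is empty, and the theorem follows.

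To prove \eqref{claim}, choose $s=s(\ve)\in(0,1/4)$ such that $|w(g)-w(g')|<\ve$ whenever $d(g,g')\le4s$. In particular, $B(g,4s)\subset\D$ if $w(g)>\ve$. Put
\[
\mathscr E=\la\A(Yv^z)-\A(Yv),Yw\ra\,\mathbf 1_{\{w>2\ve\}}\ge0 .
\]

\emph{Upper bound for the energy.} Let $\zeta\in C_0^\infty(B(e,3R))$ be nonnegative, equal to $1$ on $B(e,2R)$, and such that $|Y\zeta|\le C/R$. The function $\zeta(w-2\ve)_+$ has compact support in $\D$. We use it to test the difference of the equations for $v^z$ and $v$. Since $w$ is bounded,
\[
\int_{B(e,2R)}\mathscr E\le\frac CR\int_{\Sigma(2\ve,3R)}|\A(Yv^z)-\A(Yv)| .
\]
Let $\{g_i\}$ be a maximal $s$-separated subset of $\Sigma(2\ve,3R)$. By \eqref{local}, the last integral is at most $C_\ve\sum\varpi(g_i)$. The balls $B(g_i,s/2)$ are disjoint and lie in $\Sigma(\ve,4R)$. Hence
\begin{equation}\label{upper}
\int_{B(e,2R)}\mathscr E\le\frac{C_\ve}R\,I(\ve,4R).
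\end{equation}

\emph{Lower bound for the energy.} Let $w(g)>4\ve$. By \eqref{thin} there is an integer $0<j\le C_\ve$ with $w(gz^j)<\ve$. Thus $(w-2\ve)_+$ is larger than $\ve$ on $B(g,s)$, and vanishes on $B(gz^j,s)$. Join these two balls by a chain of at most $C_\ve$ balls $B(g\exp t_iZ,s)$, with consecutive centres at distance at most $s/2$. Let $T_g$ be their union. The concentric balls of radius $4s$ lie in $\D$, since $\D$ is invariant under $\exp tZ$. The Poincar\'e inequality along the chain, and \eqref{local}, give
\[
\int_{T_g\cap\{w>2\ve\}}|Yw|\ge c_\ve,\qquad\int_{T_g}\Theta_g^{q_0}\le C_\ve .
\]
Now $|Yw|\le\Theta_g$ and $q_0>1$. So, for a small $\iota=\iota(\ve)$, the set
\[
T_g'=T_g\cap\{w>2\ve,\ |Yw|\ge\iota,\ \Theta_g\le1/\iota\}
\]
satisfies $\int_{T_g'}|Yw|\ge c_\ve/2$. On $T_g'$ the quantity $\nu+|Yv|+|Yv^z|$ is at least $\iota$, and differs from $\nu+2|\xi_g|$ by at most $1/\iota$. It is therefore comparable to $1+\nu+|\xi_g|$, with constants depending on $\ve$. By \eqref{model},
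\[
\int_{T_g}\mathscr E\ge c_\ve'\,\varpi(g)\int_{T_g'}|Yw|^2\ge c_\ve''\,\varpi(g).
\]
We sum this inequality over a maximal $s$-separated subset of $\Sigma(4\ve,R)$. The sets $T_g\subset B(g,C_\ve)$ have bounded overlap, and lie in $B(e,2R)$ if $R\ge C_\ve$. Hence $I(4\ve,R)\le C_\ve\int_{B(e,2R)}\mathscr E$. Together with \eqref{upper}, this proves \eqref{claim}.
\end{proof}

For the second Liouville theorem, given a matrix $H\neq0$ and $\ve_0>0$, we consider the set of matrices
\[
\Ks(H,\ve_0)=\Big\{a\ \Big|\ \la a\eta,\eta\ra\ge\lambda^2|a||\eta|^2\text{ for all }\eta,\quad\sum_{i,j}a_{ij}H_{ij}\le\ve_0|H|\tr a\Big\}.
\]
It is a closed convex cone.

\begin{theorem}\label{T:L2}
For $0<\alpha<1$ there is $\ve_0=\ve_0(m,\lambda,\alpha)>0$ with the following property. Let $P\in C^\infty(\G)$ be such that $H=[Y_iY_jP]$ is a nonzero constant matrix, and let $\D=\{P>0\}$. Let $\A$ be a model field whose mollifications $\A^\iota$ satisfy $[\pa_j\A_i^\iota]\in\Ks(H,\ve_0)$ everywhere. Suppose that $v\in C(\overline\D)$ is $\A$-harmonic in $\D$, vanishes on $\pa\D$, and satisfies $|v(g)|\le C(1+|g|)^{1+\alpha}$. Then $v\equiv0$.
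\end{theorem}

\begin{proof}
We may assume $|H|=1$. Put $\theta=(3+\alpha)/4$, so that $1+\alpha<2\theta<2$. We will construct $W$, smooth near $\overline\D$, such that on $\overline\D$
\begin{equation}\label{W}
W\ge c(1+|g|)^{2\theta},\qquad\sum_{i,j}a_{ij}Y_iY_jW\le0\quad\text{for all }a\in\Ks(H,\ve_0).
\end{equation}
It suffices to consider $|a|=1$. We write $\mathcal L=\sum a_{ij}Y_iY_j$.

The function $\mathscr N=(1+|g|^{2r!})^{1/r!}$ is smooth and comparable to $1+|g|^2$. By homogeneity, its horizontal derivatives of order $j$ are bounded by $C_j\mathscr N^{1-j/2}$. For $\ve>0$ put
\[
\Pi=P+\ve\mathscr N,\qquad\Theta=|Y\Pi|^2,\qquad y=\Theta/\Pi .
\]
On $\overline\D$ we have $\Pi\ge\ve\mathscr N$. The third horizontal derivatives of $P$ vanish, and $|YP|\le C\mathscr N^{1/2}$ by \eqref{mv}. Therefore
\[
\mathcal L\Theta=2\sum_{i,j,k}a_{ij}\,Y_iY_k\Pi\,Y_jY_k\Pi+2\sum_kY_k\Pi\,\mathcal L(Y_k\Pi)\ge2\lambda^2(1-C\ve)^2-C\ve .
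\]
If $\ve$ is small enough, depending on $P$ and $\ve_0$, we thus have
\[
\mathcal L\Theta\ge\lambda^2,\qquad|Y\Theta|\le4\Theta^{1/2},\qquad\mathcal L\Pi\le2\sqrt m\,\ve_0 .
\]
The chain rule gives
\[
\mathcal L(\Pi^\theta)\le\Pi^{\theta-1}\big(2\sqrt m\,\ve_0-\theta(1-\theta)\lambda^2y\big).
\]
The negative term degenerates where $Y\Pi=0$, and we compensate for this with $\Psi=\Pi^\theta\exp(-y)$. As a function of $(\Pi,\Theta)$, it satisfies
\[
0<\Psi_\Pi\le\Pi^{\theta-1},\qquad\Psi_\Theta=-\Pi^{\theta-1}\exp(-y),
\]
and its second derivatives are bounded by $C\Pi^{\theta-2}$. Using $\exp(-y)\ge1-y$, we find an absolute constant $C_1\ge1$ such that
\[
\mathcal L\Psi\le\Pi^{\theta-1}\big(2\sqrt m\,\ve_0-\lambda^2+C_1y\big).
\]
Now choose $b=\theta(1-\theta)\lambda^2/C_1\le1$ and $\ve_0=b\lambda^2/(4\sqrt m)$. Then $W=\Pi^\theta+b\Psi$ satisfies \eqref{W}.

Let $t>0$. By \eqref{W}, $\sum Y_i\A^\iota_i(tYW)\le0$ in $\D$. Letting $\iota\to0$, we see that $tW$ is a weak supersolution for $\A$. The function $\zeta=(v-tW)_+$ has compact support in $\D$, because $W>0=v$ on $\pa\D$ and $W$ grows faster than $v$. Hence $\int\la\A(Yv)-\A(tYW),Y\zeta\ra\le0$. By \eqref{model} we get $Y\zeta=0$, and so $\zeta=0$. In the same way $-tW$ is a subsolution, and $v\ge-tW$. We conclude by letting $t\to0$.
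\end{proof}

\subsection{Reductions and compactness}
We now fix $X$, $A$, $\rho$, $x_*$, $\alpha$ and $L$ as in Theorem \ref{main}. By a \emph{solution} we mean a weak solution of \eqref{dp} with data satisfying \eqref{bound}. We write
\[
w=u-\phi\ \text{ in }\Om,\qquad w=0\ \text{ in }U\setminus\Om .
\]
By Lemma \ref{L:ext} and Proposition \ref{P:hol}, every such $w$ is of class $\Gamma^{0,\gamma}$ in a fixed neighbourhood of $x_*$, with a fixed $\gamma$. We use this $\gamma$ in the definition of $\omega$.

Apart from \eqref{bound}, the rest of the proof uses only this property of $w$ and the equation inside $\Om$. Both are preserved by lifting, as are \eqref{A1}, \eqref{A2} and admissibility. \emph{We may therefore assume that the $X_i$ are the free vector fields of Theorem \ref{T:RS}.}

The vectors $X_i(x_*)$ are then linearly independent. Choose smooth functions $\mathsf y=(\mathsf y_1,\dots,\mathsf y_m)$ with $X_i\mathsf y_j(x_*)=\delta_{ij}$. We let
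\[
\Ps=\{c+\la b,\mathsf y\ra\mid c\in\R,\ b\in\R^m\},\qquad\nabla(c+\la b,\mathsf y\ra)=b .
\]
Fix $R_0\in(0,1)$ so small that $\overline{B(x_*,10R_0)}$ is a compact subset of all the neighbourhoods above, and $|[X_i\mathsf y_j]-I|\le1/2$ there. In $B(x_*,3R_0)$ we then have, for $\ell\in\Ps$,
\begin{equation}\label{Pl}
|X\ell(x)-\nabla\ell|\le\tfrac12|\nabla\ell|,\qquad|X\ell(x)-X\ell(x')|\le C|\nabla\ell|\,d(x,x').
\end{equation}

Given $x_k\in B(x_*,2R_0)$ with $x_k\to x_\infty$, and $s_k\to0$, we put $\Phi_k=\Phi_{x_k,s_k}$ and $X^k=s_k\Phi_k^*X$. We let $J_k$ be the normalised Jacobian in Theorem \ref{T:RS}(b), and $d_k$ the rescaled distance in Theorem \ref{T:RS}(c). The functions
\[
\mathsf y^k=\frac{\mathsf y\circ\Phi_k-\mathsf y(x_k)}{s_k}
\]
converge locally uniformly to a map $\mathsf y^\infty$, which is $\pi$ followed by a linear isomorphism of $\R^m$. Thus the affine functions on $\G$ are precisely the locally uniform limits of rescaled elements of $\Ps$. We pass to subsequences without further mention.

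\begin{lemma}[Compactness Lemma]\label{L:comp}
Let $u_k$ be solutions, with data $f_k,\phi_k$. Let $x_k,s_k$ be as above, let $M_k\to\infty$, and let $\ell_k\in\Ps$ satisfy $|\nabla\ell_k|=o(M_k)$. Put
\[
\sigma_k=M_ks_k^\alpha,\qquad\xi_k=X(\phi_k+\ell_k)(x_k),\qquad\A_k=A(x_k,\cdot)^{\xi_k,\sigma_k},\qquad v_k=\frac{(w_k-\ell_k)\circ\Phi_k}{M_ks_k^{1+\alpha}} .
\]
Let $\D\subset\G$ be open. Suppose that each compact subset of $\D$ lies in $\Phi_k^{-1}(\Om)$ for large $k$, and that $v_k\to v$ locally uniformly in $\D$. Then a subsequence of $\A_k$ converges locally uniformly to a model field $\A$, and $v$ is $\A$-harmonic in $\D$.
\end{lemma}

\begin{proof}
Let $\Lambda_k=\mu+|\xi_k|+\sigma_k$ and $\kappa_k=\sigma_k/\Lambda_k$, and let $h_k=h_{\kappa_k}$, with exponent $p$. Note that $\Lambda_k=o(M_k)$. By Lemma \ref{L:shift} we may assume that $\kappa_k\to\kappa$ and $\A_k\to\A$. The exponent of $\A$ is $q=p$ if $\kappa>0$, and $q=2$ if $\kappa=0$. All estimates below are on a fixed compact subset of $\D$, for large $k$.

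Put
\[
F_k=\frac{A(\cdot,Xu_k)\circ\Phi_k-A(x_k,\xi_k)}{\sigma_k\Lambda_k^{p-2}},\qquad T_k=|X^kv_k| .
\]
Subtracting the constant vector $A(x_k,\xi_k)$ changes the right-hand side of the equation by at most $C\Lambda_k^{p-1}$, since $\operatorname{div}X_i$ is bounded. Hence, for test functions $\zeta$,
\begin{equation}\label{eqk}
\int\la F_k,X^k\zeta\ra J_k=\int\tilde f_k\zeta J_k,\qquad|\tilde f_k|\le Cs_k^{1-\alpha}\,\frac{\Lambda_k^{2-p}+\Lambda_k}{M_k}.
\end{equation}
Here $\tilde f_k\to0$ uniformly. For $p\le2$ this follows from $\Lambda_k=o(M_k)$. For $p>2$ we also use $\Lambda_k\ge\sigma_k$ and $\alpha(p-1)\le1$.

By \eqref{bound} and \eqref{Pl},
\[
(Xu_k)\circ\Phi_k=\xi_k+\sigma_k(X^kv_k+\mathsf r_k),\qquad|\mathsf r_k|\le C\,\frac{1+|\nabla\ell_k|}{M_k}\to0 .
\]
Condition \eqref{A2} and $A(x,0)=0$ give $|A(x,\xi)-A(y,\xi)|\le Cd(x,y)^\alpha(\mu+|\xi|)^{p-1}$. Therefore
\begin{equation}\label{Fk}
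F_k=\A_k(X^kv_k+\mathsf r_k)+\mathsf r_k',\qquad|\mathsf r_k'|\le C\frac{\Lambda_k}{M_k}(1+\kappa_kT_k)^{p-1}\le o(1)\,(1+h_k(T_k)).
\end{equation}
By \eqref{growth}, \eqref{hk} and \eqref{Fk}, Lemma \ref{L:cacc} applies with uniform constants. Thus
\begin{equation}\label{energy}
\int h_k(T_k)T_k\le C.
\end{equation}

It follows from \eqref{hk} and \eqref{energy} that $\int_{\{T_k>t\}}(T_k+|F_k|)\to0$ as $t\to\infty$, uniformly in $k$. So $X^kv_k$ and $F_k$ are equi-integrable, and we may assume that $X^kv_k\rightharpoonup Yv$ and $F_k\rightharpoonup F$ weakly in $L^1_{loc}(\D)$. For fixed $t$ and large $k$, on the set $\{T_k\le t\}$ we have
\[
T_k^q+|F_k|^{q/(q-1)}\le C(1+h_k(T_k)T_k),
\]
with $C$ independent of $t$. By weak lower semicontinuity, letting first $k\to\infty$ and then $t\to\infty$, we obtain $Yv\in L^q_{loc}$ and $F\in L_{loc}^{q/(q-1)}$. Moreover $\sum Y_iF_i=0$, by \eqref{eqk}.

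We identify $F$ by Minty's method. Let $0\le\zeta\in C_0^\infty(\D)$. Testing \eqref{eqk} with $\zeta v_k$, and the limit equation with $\zeta v$, we find
\[
\int\zeta\la F_k,X^kv_k\ra J_k\longrightarrow-\int v\la F,Y\zeta\ra=\int\zeta\la F,Yv\ra .
\]
For a constant vector $\eta$, the monotonicity of $\A_k$, with \eqref{Fk} and \eqref{energy}, gives
\[
\int\zeta\la F_k-\A_k(\eta),X^kv_k-\eta\ra J_k\ge-o(1).
\]
In the limit, $\la F-\A(\eta),Yv-\eta\ra\ge0$ almost everywhere. By continuity in $\eta$, the exceptional set can be taken independent of $\eta$. At a point $g$ outside it, take $\eta=Yv(g)\pm t\eta'$ and let $t\to0^+$. This gives $F=\A(Yv)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The proof has three steps:
\begin{itemize}
\item[1.] a scale-invariant estimate in balls that stay away from the characteristic set;
\item[2.] decay of $w$ of order $1+\alpha$ near the characteristic set;
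\item[3.] H\"older continuity of $Xw$ up to the characteristic set.
\end{itemize}

\textbf{Step 1.} Let $x_0\in B(x_*,R_0)$ and $0<R\le R_0$. We call $B(x_0,R)$ \emph{regular} if either $\rho>0$ in it, or
\[
X\rho(x_0)\ne0\qquad\text{and}\qquad R^\alpha[X\rho]_{\alpha;B(x_0,R)}\le\tfrac14|X\rho(x_0)| .
\]
In the second case we put $\psi=\rho/|X\rho(x_0)|$, so that $|X\psi-X\psi(x_0)|\le1/4$ in the ball.

\begin{proposition}\label{P:nc}
There is a constant $C$ with the following property. Let $u$ be a solution and $B(x_0,R)$ a regular ball. If $K\ge1$ and $|w|\le KR^{1+\alpha}$ in $B(x_0,R)$, then $w$ is of class $\Gamma^1$ in $\Om'=\Om\cap B(x_0,R/32)$, and
\[
\sup_{\Om'}|Xw|\le CKR^\alpha,\qquad[Xw]_{\alpha;\Om'}\le CK .
\]
\end{proposition}

\begin{proof}
We use the excess of $w$ on $S=\overline\Om$ with respect to $\Ps$. Let $x\in\overline\Om$ and $B(x,s)\subset B(x_0,R)$. Then $\Om\cap B(x,s)$ contains a ball of radius $s/4$. In the nontrivial case, its centre is found by following $\sum X_i\psi(x_0)X_i$ from $x$ for time $s/2$, which leads to a point where $\psi\ge3s/8$. By \eqref{Pl}, condition \eqref{thick} follows.

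Put $\chi(x)=1-d(x,x_0)/R$, and for $\ve>0$ define
\[
\mathscr M_\ve=\sup\Big\{\chi(x)^2\,\frac{E(x,s)}{\omega_\ve(s)}\ \Big|\ x\in\overline\Om\cap B(x_0,R),\ 0<s\le\tfrac12\chi(x)R\Big\}.
\]
This number is finite, because $w\in\Gamma^{0,\gamma}$. We claim that $\mathscr M_\ve\le CK$, with $C$ independent of $\ve$, $K$, the ball and the solution.

Suppose not. Then there are $w_k$, regular balls of radii $R_k$, and numbers $K_k,\ve_k$ for which the suprema $\mathscr M^k$ satisfy $\mathscr M^k/K_k\to\infty$. Choose $x_k,s_k$ at which half of $\mathscr M^k$ is exceeded, and put
\[
\chi_k=\chi(x_k),\qquad t_k=\chi_kR_k,\qquad E_k=E(x_k,s_k),\qquad M_k=E_ks_k^{-1-\alpha},\qquad\ell_k=\ell_{x_k,s_k}.
\]
Then $M_k\ge\mathscr M^k/(2\chi_k^2)\to\infty$. Since $E_k\le K_kR_k^{1+\alpha}$, we have
\begin{equation}\label{small}
\Big(\frac{s_k}{t_k}\Big)^{1+\alpha}\le\frac{K_kR_k^{1+\alpha}}{M_kt_k^{1+\alpha}}\le\frac{2K_k}{\mathscr M^k}\to0 .
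\end{equation}
By the choice of $x_k,s_k$ and by \eqref{subm},
\begin{equation}\label{exk}
E(x,s)\le8E_k\,\omega(s/s_k)\qquad\text{for }x\in\overline\Om\cap B(x_k,t_k/2),\ s\le t_k/4 .
\end{equation}
Fix $\vartheta\in(0,1/4)$, and sum \eqref{dyadic} over dyadic radii between $s_k$ and $\vartheta t_k$. This gives
\[
|\nabla\ell_k|\le CM_k(\vartheta t_k)^\alpha+C\,\frac{K_kR_k^{1+\alpha}}{\vartheta t_k}.
\]
By \eqref{small}, and since $\vartheta$ is arbitrary,
\begin{equation}\label{slope}
|\nabla\ell_k|=o(M_kt_k^\alpha).
\end{equation}

\emph{The limit domain.} If $\rho>0$ in the $k$-th ball, or if $\psi_k(x_k)/s_k\to\infty$, then the sets $\Phi_k^{-1}(\Om)$ exhaust $\G$, and we put $\D=\G$. Otherwise we may assume that $\psi_k(x_k)/s_k$ converges. Let $\ell_k'\in\Ps$ have the same value and horizontal gradient at $x_k$ as $\psi_k$. Then $\frac12\le|\nabla\ell_k'|\le3$. By \eqref{mv} and \eqref{Pl}, for every fixed $N$,
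\begin{equation}\label{flat}
|\psi_k-\ell_k'|\le C_N\,s_k^{1+\alpha}R_k^{-\alpha}\qquad\text{in }B(x_k,Ns_k).
\end{equation}
Hence $\psi_k\circ\Phi_k/s_k\to a'+\la b',\mathsf y^\infty\ra$ locally uniformly, where $a'\ge0$ and $b'=\lim\nabla\ell_k'\ne0$. In this case we let $\D$ be the vertical half-space $\{a'+\la b',\mathsf y^\infty\ra>0\}$. The sets $\Phi_k^{-1}(\overline\Om)$ and $\Phi_k^{-1}(\pa\Om)$ converge to $\overline\D$ and $\pa\D$ in the sense of Kuratowski, and each compact subset of $\D$ eventually lies in $\Phi_k^{-1}(\Om)$.

\emph{The limit function.} Let $v_k=(w_k-\ell_k)\circ\Phi_k/E_k$ on $\Phi_k^{-1}(\overline\Om)$. We use \eqref{exk} and apply Lemma \ref{L:exc} with the distance $d/s_k$. On bounded sets, the $v_k$ are thus uniformly bounded and uniformly $\gamma$-H\"older continuous for $d_k$. Since $d_k\to d_\G$, the Ascoli--Arzel\`a argument provides $v\in C(\overline\D)$ such that $v_k(g_k)\to v(g)$ whenever $\Phi_k^{-1}(\overline\Om)\ni g_k\to g$.

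On a ball of fixed rescaled size, the best approximations to $v_k$ have bounded coefficients, by \eqref{thick}. So \eqref{exk} passes to the limit, and $v$ satisfies \eqref{hyp}. By \eqref{slope} and Lemma \ref{L:comp}, $v$ is $\A$-harmonic in $\D$ for a model field $\A$.

\emph{The boundary values.} Suppose that $\D\neq\G$. Write $\ell_k=c_k\ell_k'+\ell_k''$ with $\nabla\ell_k''\perp\nabla\ell_k'$, so that $|c_k|\le2|\nabla\ell_k|$. On $\pa\Om\cap B(x_k,Ns_k)$ we have $w_k=\psi_k=0$, and \eqref{slope} and \eqref{flat} give $c_k\ell_k'=o(E_k)$. Hence, on bounded subsets of $\Phi_k^{-1}(\pa\Om)$,
\[
v_k=a_k+\la b_k,\mathsf y^k\ra+o(1),\qquad\text{with }b_k\perp\nabla\ell_k' .
\]
The sequence $(a_k,b_k)$ is bounded. If not, dividing by its length we would find $(a,b)\ne0$, with $b\perp b'$, such that $a+\la b,\cdot\ra$ vanishes on the hyperplane $\{a'+\la b',\cdot\ra=0\}$. This is impossible. It follows that $v$ agrees with an affine function on $\pa\D$.

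By Theorem \ref{T:L1}, $v$ is affine. It is therefore a limit of rescaled elements of $\Ps$, which means that $E(x_k,s_k)=o(E_k)$. This contradiction proves the claim.

Letting $\ve\to0$, we get $E(x,s)\le CKs^{1+\alpha}$ for $x\in\overline\Om\cap B(x_0,R/2)$ and $s\le R/4$. By \eqref{dyadic}, $\ell_{x,s}$ converges as $s\to0$ to some $\ell_x\in\Ps$. For $x,y\in\overline\Om\cap B(x_0,R/32)$, the same inequality gives
\[
|w(y)-\ell_x(y)|\le CKd(x,y)^{1+\alpha},\qquad|\nabla\ell_x-\nabla\ell_y|\le CKd(x,y)^\alpha,\qquad|\nabla\ell_x|\le CKR^\alpha .
\]
The first estimate shows that, at each $x\in\Om'$, the function $w$ is differentiable along the $X_i$, with $Xw(x)=X\ell_x(x)$. The other two, with \eqref{Pl}, complete the proof.
\end{proof}

If $x_*\in\Om$, or if (N) holds, a small ball centred at $x_*$ is regular. Proposition \ref{P:nc} then bounds $Xw$ and $[Xw]_\alpha$ near $x_*$. Since $w$ is continuous and vanishes outside $\Om$, the bound on $Xw$ also makes $w$ Lipschitz. This proves Theorem \ref{main} in these cases. From now on we assume (C).

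\textbf{Step 2.} Write $H(x)=[X_iX_j\rho(x)]$ and
\[
\tau(x)=|X\rho(x)|+\rho_+(x)^{1/2}.
\]
Since $X\rho$ is Lipschitz, \eqref{mv} gives
\begin{equation}\label{tau}
\tau(y)\le C\big(\tau(x)+d(x,y)\big).
\end{equation}
In particular $\tau(x)\le Cd(x,x_*)$. Let $\ve_0$ be as in Theorem \ref{T:L2}. By \eqref{sign}, \eqref{A1}, \eqref{A2} and the continuity of $H$, we can decrease $R_0$ so that, for all $x,x'\in\overline{B(x_*,R_0)}$ and $\xi\ne0$,
\begin{equation}\label{cone}
\tau(x)\le1,\qquad H(x')\ne0,\qquad D_\xi A(x,\xi)\in\Ks(H(x'),\ve_0).
\end{equation}
We also take $R_0$ so small that Lemma \ref{L:ext} applies in $B(x_*,R_0)$ with $s=c^{-1/2}\tau(x)$. It gives
\begin{equation}\label{dist}
d(x,U\setminus\Om)\le C\tau(x).
\end{equation}

There is $c_*>0$ such that, for every $x\in\Om\cap B(x_*,R_0)$, the number $R(x)=c_*\tau(x)$ is at most $R_0/4$ and
\begin{equation}\label{regular}
B(x,R(x))\text{ is regular}.
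\end{equation}
Indeed, if $|X\rho(x)|\ge\tau(x)/2$, we use that $R^\alpha[X\rho]_{\alpha;B(x,R)}\le CR$. Otherwise $\rho(x)\ge\tau(x)^2/4$, and $\rho\ge\tau(x)^2/4-R(\tau(x)+CR)>0$ in $B(x,R)$, for $R=R(x)$ and $c_*$ small.

\begin{proposition}\label{P:ch}
There is a constant $C$ such that every solution satisfies $|w|\le C\tau^{1+\alpha}$ in $B(x_*,R_0/2)$.
\end{proposition}

\begin{proof}
This time put $\chi(x)=R_0-d(x,x_*)$ and
\[
\mathscr M_\ve=\sup_{x\in\Om\cap B(x_*,R_0)}\chi(x)^2\,\frac{|w(x)|}{\omega_\ve(\tau(x))}.
\]
This number is finite, by \eqref{dist} and because $w\in\Gamma^{0,\gamma}$. It suffices to bound it independently of $\ve$ and of the solution.

If this is impossible, there are $w_k,\ve_k$ whose suprema tend to infinity, and points $x_k\to x_\infty$ at which half of the supremum is exceeded. Put
\[
s_k=\tau(x_k),\qquad M_k=|w_k(x_k)|\,s_k^{-1-\alpha}.
\]
Since $|w_k|\le L$ and $\omega_{\ve_k}(s_k)\ge s_k^{1+\alpha}\ge s_k^2$, we have $M_k\to\infty$ and $s_k/\chi(x_k)\to0$. Define
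\[
v_k=\frac{w_k\circ\Phi_k}{M_ks_k^{1+\alpha}},\qquad P_k=\frac{\rho\circ\Phi_k}{s_k^2},\qquad\tau_k=\frac{\tau\circ\Phi_k}{s_k}=|X^kP_k|+(P_k)_+^{1/2}.
\]
By the choice of $x_k$ and by \eqref{subm}, on each bounded set we have, for large $k$,
\begin{equation}\label{vk}
|v_k(e)|=1,\qquad|v_k|\le8\,\omega(\tau_k).
\end{equation}

We have $P_k(e)>0$ and $\tau_k(e)=1$, and $X_i^kX_j^kP_k\to H_{ij}(x_\infty)$ locally uniformly. By \eqref{mv} and the Ascoli--Arzel\`a theorem, $P_k\to P$ and $X^kP_k\to YP$ locally uniformly, where $Y_iY_jP=H_{ij}(x_\infty)$. The function $P$ is smooth by \cite{H}. Also,
\[
\tau_k\to\tau_\infty=|YP|+P_+^{1/2}\le C(1+|g|).
\]

We next show that the $v_k$ are locally precompact. Fix $N\geq1$ and $\iota\in(0,1)$. Let $x\in\Om\cap B(x_k,Ns_k)$ satisfy $\tau(x)\ge\iota s_k$. By \eqref{tau} and \eqref{vk}, we have $|w_k|\le C_{N,\iota}M_kR(x)^{1+\alpha}$ in $B(x,R(x))$. In view of \eqref{regular}, Proposition \ref{P:nc} gives $|Xw_k(x)|\le C_{N,\iota}M_ks_k^\alpha$. Together with \eqref{vk}, this shows that $|X^kv_k|\le C_{N,\iota}$ at all points of the $d_k$-ball of radius $N$ where $|v_k|>8\iota^\gamma$. So the functions $(\pm v_k-8\iota^\gamma)_+$ are locally Lipschitz for $d_k$, uniformly in $k$. As $\iota$ is arbitrary, we may assume that $v_k\to v$ locally uniformly in $\G$. The limit satisfies $|v(e)|=1$ and $|v|\le8\omega(\tau_\infty)$.

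The function $v$ vanishes on $\{P\le0\}$. This is clear where $P<0$. It follows by continuity where $P=0$ and $YP\ne0$, and from $\tau_\infty=0$ at the remaining points. By Lemma \ref{L:comp} with $\ell_k=0$, $v$ is $\A$-harmonic in $\{P>0\}$, where $\A=\lim\A_k$.

Each $\A_k$ belongs to $W^{1,1}_{loc}$, and by \eqref{cone} its Jacobian matrix lies almost everywhere in $\Ks(H(x_\infty),\ve_0)$. This cone is closed and convex, so it also contains the Jacobian matrices of the mollifications of $\A_k$, and hence of $\A$. Theorem \ref{T:L2} now gives $v\equiv0$, which contradicts $|v(e)|=1$.
\end{proof}

\textbf{Step 3.} Let $x,y\in\Om\cap B(x_*,R_0/4)$. By Proposition \ref{P:ch} and \eqref{tau}, we have $|w|\le CR(x)^{1+\alpha}$ in the regular ball $B(x,R(x))$. Proposition \ref{P:nc} therefore applies with a constant $K$ independent of $x$. It gives
\begin{equation}\label{grad}
|Xw(x)|\le C\tau(x)^\alpha .
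\end{equation}
We distinguish two cases.

\textbf{Case (i):} $d(x,y)<R(x)/32$. Then Proposition \ref{P:nc} directly gives $|Xw(x)-Xw(y)|\le Cd(x,y)^\alpha$.

\textbf{Case (ii):} $d(x,y)\ge R(x)/32$. Then $\tau(x)+\tau(y)\le Cd(x,y)$ by \eqref{tau}. The same inequality now follows from \eqref{grad} at $x$ and at $y$.

As before, $w$ is Lipschitz near $x_*$. Hence $u=w+\phi$ satisfies the estimate of Theorem \ref{main}. Since $\tau(x_*)=0$, \eqref{grad} also gives $Xu(x_*)=X\phi(x_*)$. The global statement follows by a finite covering of $\overline\Om$. \qed

\begin{remark}\label{R:lin}
The restriction $\alpha<\alpha_0$ was used only in Corollary \ref{C:eucl} and through the inequality $\alpha(p-1)\le1$. If $A$ is linear in $\xi$, then $p=2$ and all the limit fields are linear. For linear fields Corollary \ref{C:eucl} holds for every $\alpha<1$: subtract the boundary datum, reduce to the Laplacian by a linear change of variables, and reflect. So Theorem \ref{main} holds for every $\alpha<1$ in this case.
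\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $x$ be a characteristic point. In step two, the curve $s\mapsto x\exp(s\sum\eta_iX_i)$ is a straight line, and it is tangent to $\pa\Om$ at $x$. By convexity $\rho\le0$ along it, so its second derivative $\la H\eta,\eta\ra$ at $s=0$ is nonpositive. Since $D_\xi A$ is symmetric and positive, \eqref{sign} holds, and $H\neq0$ is automatic. Gauge balls are smooth and convex, because left translations are affine maps in step two.

(b) For $\rho=\ve^2-|x-x_0|^2$ one has $X_iX_j\rho=-2\la X_i(x_0),X_j(x_0)\ra+O(\ve)$ on $\pa\Om$. The Gram matrix on the right is nonnegative and nonzero. By \eqref{A1}, all boundary points are admissible when $\ve$ is small.

(c) By Theorem \ref{main}, $|Xu|$ lies between two positive constants near $x_*$. Then $u$ is smooth at interior points near $x_*$, by \cite{Cap}. It solves $\sum a_{ij}X_iX_ju=0$ there, with the symmetric uniformly elliptic matrix
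\[
a_{ij}=\delta_{ij}+(p-2)\frac{X_iu\,X_ju}{|Xu|^2}.
\]
By \cite[Theorem 1.1]{BGM2}, if $k\ge2$ and $a_{ij}\in\Gamma^{k-2,\alpha}$ up to a smooth non-characteristic boundary, then such a solution with smooth boundary values is $\Gamma^{k,\alpha}$ up to the boundary in a smaller neighbourhood. Theorem \ref{main} gives $a_{ij}\in\Gamma^{0,\alpha}$, and the conclusion follows by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{S:conv}

Throughout this section $\G$ has step two, and $\Om$ is as in Theorem \ref{main2}. At a characteristic point some commutator $[X_i,X_j]$ is transversal to $\pa\Om$, so $H$ is not symmetric. By Lemma \ref{L:ext} and Proposition \ref{P:hol}, all the solutions considered are therefore continuous on $\overline\Om$ and attain their boundary values.

If (i) holds and $D_\xi A$ is symmetric, every boundary point is admissible. Thus (i) implies (ii), by Theorem \ref{main}, and (ii) clearly implies (iii) and (iv).

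Suppose now that (i) fails at a characteristic point, which we translate to $e$. By the stratified Taylor formula \cite{FS},
\begin{equation}\label{taylor}
\rho=P+o(|g|^2),
\end{equation}
where $P$ is a polynomial, homogeneous of degree two, with $X_iX_jP=H_{ij}$. The set of vectors $\eta$ with $\la H\eta,\eta\ra>0$ is open and nonempty, so it contains a vector outside the kernel of $H-H^T$. A rotation of the basis does not change the $p$-Laplacian. We may thus assume that
\begin{equation}\label{H11}
H_{11}>0,\qquad\mathbf c=(H_{1j}-H_{j1})_{j=2}^m\ne0 .
\end{equation}
We write $x_1,\dots,x_m$ for the horizontal coordinates, and $x'=(x_2,\dots,x_m)$.

\begin{lemma}\label{L:sub}
For every sufficiently large $M$ there is $V\in C(\G)$, homogeneous of degree $2/3$, with the following properties. One has $V(\exp X_1)>0$. Moreover, $V$ is smooth near each point of $\{V\ge0\}\setminus\{e\}$, and on this set
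\[
P>0,\qquad M^2X_1^2V+\sum_{j=2}^mX_j^2V>0 .
\]
\end{lemma}

\begin{proof}
We first work in the $(x,t)$-plane, with the Grushin operator $\mathcal G=\pa_x^2+x^2\pa_t^2$. Put
\[
R=(t^2+x^4/4)^{1/2},\qquad F=R+t .
\]
The function $F$ is positive and smooth off the slit $\{x=0,\ t\le0\}$, and vanishes on the slit. A direct computation gives $\mathcal GF=3x^2/(2R)$ and $F_x^2+x^2F_t^2=2x^2F/R$. Hence, off the slit,
\[
\mathcal G(F^\theta)=\theta\Big(2\theta-\frac12\Big)\frac{x^2}R\,F^{\theta-1}.
\]
The solution $F^{1/4}$ is a multiple of the Caffarelli--Silvestre extension \cite{CS} of $t_+^{1/4}$. We take instead $\theta=1/3$. Since $F\le2R$ and $x^2\le2R$, we find
\[
\mathcal G(F^{1/3})\ge c\,x^2R^{-5/3},\qquad\mathcal G(x^2R^{-2/3})\ge2R^{-2/3}-Cx^2R^{-5/3}.
\]
So, for a small $b>0$, the function $V_1=F^{1/3}+bx^2R^{-2/3}$ satisfies $\mathcal GV_1\ge2bR^{-2/3}$ off the slit. It extends continuously by zero to the slit.

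Next we pass to $\R^{m+1}$, with variables $(x,x',t)$ of weights $(1,1,2)$. Consider the operator and the gauge
\[
\mathcal G_\infty=\pa_x^2+\sum_{j=2}^m\Big(\pa_{x_j}+\frac{\mathbf c_j}{|\mathbf c|}\,x\,\pa_t\Big)^2,\qquad N=\big((x^2+|x'|^2)^2+t^2\big)^{1/4}.
\]
On functions of $(x,t)$ the operator $\mathcal G_\infty$ acts as $\mathcal G$. Since $R\le N^2$, we can choose $\ve>0$ so small that $V_2=V_1-\ve N^{2/3}$ satisfies $V_2(1,0,0)>0$, and $\mathcal G_\infty V_2\ge bN^{-4/3}$ off $\{x=0,\ t\le0\}$. The compact set
\[
\mathscr C=\{V_2\ge0,\ N=1\}
\]
does not meet $\{x=0,\ t\le0\}$.

We now transfer $V_2$ to $\G$. The polynomial $T=P-(X_1P)^2/(2H_{11})$ satisfies $X_1T=0$. For $j\ge2$, the function $X_jT$ is linear in $x_1,\dots,x_m$, and
\[
X_1X_jT=[X_1,X_j]T=[X_1,X_j]P=\mathbf c_j .
\]
Hence $X_jT=\mathbf c_jX_1P/H_{11}+l_j(x')$, with $l_j$ linear. Define $\Psi_M=(x,x',t):\G\to\R^{m+1}$ by
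\[
x=\frac{X_1P}{MH_{11}},\qquad t=\frac T{M|\mathbf c|}.
\]
This map commutes with the dilations, and $\Psi_M(\exp X_1)=(1/M,0,0)$. It sends $MX_1$ to $\pa_x$. For $j\ge2$, it sends $X_j$ to
\[
\pa_{x_j}+\frac{\mathbf c_j}{|\mathbf c|}\,x\,\pa_t+\frac1M\Big(\frac{H_{j1}}{H_{11}}\,\pa_x+\frac{l_j(x')}{|\mathbf c|}\,\pa_t\Big).
\]
Thus it sends $\mathcal L_M=M^2X_1^2+\sum_{j\ge2}X_j^2$ to an operator $\mathcal G_M$, homogeneous of degree two, whose coefficients tend to those of $\mathcal G_\infty$. Moreover,
\[
P=M\big(|\mathbf c|\,t+\tfrac12MH_{11}x^2\big).
\]
By the compactness of $\mathscr C$, for all large $M$ we have $\mathcal G_MV_2\ge b/2$ and $|\mathbf c|t+\frac12MH_{11}x^2>0$ on $\mathscr C$.

Fix such an $M$. By homogeneity, and since $N\circ\Psi_M\le C_M|g|$, on the set $\{V_2\circ\Psi_M>0\}$ we have
\[
P>0,\qquad\mathcal L_M(V_2\circ\Psi_M)\ge c_M|g|^{-4/3}.
\]
For small $\ve'>0$, the function $V=V_2\circ\Psi_M-\ve'|g|^{2/3}$ has the required properties.
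\end{proof}

Fix $M$ and $V$ as in the lemma. Let $p>1$ and $\beta>0$ satisfy
\begin{equation}\label{pbeta}
(p-1)\beta=M^2 .
\end{equation}
Consider the $p$-Laplacian of the basis $\sqrt\beta X_1,X_2,\dots,X_m$. It corresponds to
\[
A(\xi)=\la\mathbb B\xi,\xi\ra^{(p-2)/2}\,\mathbb B\xi,\qquad\mathbb B=\operatorname{diag}(\beta,1,\dots,1).
\]
By \eqref{pbeta}, $DA(e_1)$ is a positive multiple of $\operatorname{diag}(M^2,1,\dots,1)$.

Let $\phi_1\ge0$ be smooth, equal to zero near $e$, and not identically zero on $\pa\Om$. Let $u$ solve \eqref{dp} with $f=0$ and $\phi=x_1+\phi_1$. We will show that $Xu\notin C(\overline\Om)$. The choice $\beta=1$, $p=M^2+1$ then contradicts (iii). For any given $p$, the choice $\beta=M^2/(p-1)$ contradicts (iv).

Suppose that $Xu\in C(\overline\Om)$, and put $w=u-x_1$. Since $x_1$ is a solution, $w\ge0$ by comparison. Moreover $w$ solves a linear equation in divergence form, with matrix $\int_0^1DA(e_1+sXw)\,ds$. This matrix is bounded and uniformly elliptic, because $Xw$ is bounded and $e_1\ne0$. As $\Om$ is connected and $w\not\equiv0$, the Harnack inequality \cite{CDG} gives $w>0$ in $\Om$.

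We claim that $Xw(e)=0$. If $\eta$ is close to $e_1$, then by \eqref{taylor} and \eqref{H11} the point $\exp(s\sum\eta_iX_i)$ lies in $\Om$ for all small $s\ne0$. Along this line $w$ is a nonnegative $C^1$ function of $s$ which vanishes at $s=0$. So $\la Xw(e),\eta\ra=0$ for an open set of vectors $\eta$, and the claim follows.

By homogeneity and compactness, $\sum a_{ij}X_iX_jV>0$ on $\{V\ge0\}\setminus\{e\}$ for all matrices $a$ close to $DA(e_1)$. In the same way, $P\ge c|g|^2$ on this set. Hence, for small $s_0$, the compact set $\mathscr C_0=\{V\ge0,\ |g|\le s_0\}$ is contained in $\Om\cup\{e\}$, the gradient $Xu$ does not vanish on it, and
\begin{equation}\label{strict}
\sum_{i,j}\pa_jA_i(Xu)\,X_iX_jV>0\qquad\text{on }\mathscr C_0\setminus\{e\}.
\end{equation}

Choose $c_0>0$ such that $w\ge c_0V$ on $\mathscr C_0\cap\{|g|=s_0\}$. We claim that $w\ge c_0V$ on all of $\mathscr C_0$. If not, $w-c_0V$ has a negative minimum at a point $g_0$ with $V(g_0)>0$ and $|g_0|<s_0$. This is an interior point of $\mathscr C_0$. The function
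\[
\varphi=x_1+c_0V+(w-c_0V)(g_0)-\|g-g_0\|^4,
\]
where $\|\cdot\|$ is the Euclidean norm, touches $u$ strictly from below at $g_0$. So $X\varphi(g_0)=Xu(g_0)$. By \eqref{strict}, $\varphi$ is a classical subsolution in a small ball around $g_0$. For small $\ve>0$, the function $\varphi+\ve$ lies below $u$ on the boundary of this ball and above $u$ at $g_0$. This violates the comparison principle, and proves the claim.

In particular,
\[
w(\exp sX_1)\ge c_0V(\exp X_1)\,s^{2/3}\qquad\text{for all small }s>0.
\]
This is impossible, because $w$ is $C^1$ along this line and $w(e)=0$. Theorem \ref{main2} is proved. \qed

\begin{remark}\label{R:sharp}
Let $\Delta_H=\sum X_i^2$, and let $\Om$ be as in Theorem \ref{main2}. Then the $\Delta_H$-harmonic functions with smooth boundary values belong to $\Gamma^{1,\alpha}(\overline\Om)$ for every $\alpha<1$ if and only if $\Delta_H\rho\le0$ on the characteristic set.

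Sufficiency is Remark \ref{R:lin}. For necessity, suppose that $\tr H>0$ at $e$; we may assume $H_{11}>0$. For small $\ve>0$, the function $V=(P-\ve|g|^2)|g|^{-\ve}$ is positive at $\exp X_1$, and
\[
\Delta_HV=|g|^{-\ve}(\tr H+O(\ve))>0 .
\]
If $Xu\in C(\overline\Om)$, the argument above, with $A(\xi)=\xi$ and this $V$, gives $Xw(e)=0$ and $w(\exp sX_1)\ge cs^{2-\ve}$. Hence $u\notin\Gamma^{1,\alpha}(\overline\Om)$ for $\alpha>1-\ve$.
\end{remark}

\end{document}
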